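\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{\mathbb{R}}
\def\S{\mathcal{S}}
\def\F{\mathcal{F}}
\def\e{\varepsilon}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Brunn--Minkowski inequalities under Robin conditions]{Brunn--Minkowski inequalities \\ under Robin boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the first Laplacian eigenvalue $\lambda_\beta$ of a convex domain in $\R^n$, $n\ge2$, under Robin boundary conditions with parameter $\beta\neq0$. We prove that the Brunn--Minkowski inequality
$$|\lambda_\beta((1-t)\Om_0+t\Om_1)|\le\max\{|\lambda_\beta(\Om_0)|,|\lambda_\beta(\Om_1)|\}$$
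holds for all convex domains if and only if $n=2$ and $\beta<0$. In that case it holds for every value of the parameter, although the logarithm of the ground state is in general neither concave nor convex. As a consequence, the eigenvalue increases under Minkowski addition and Minkowski symmetrization, and a smooth convex domain is determined by its eigenvalue and the first variation of it. Finally, we obtain the same inequality for convex curvilinear sectors with Neumann conditions on the straight sides, for every opening angle smaller than $\pi$.
\end{abstract}

\maketitle

\section{Introduction}

The goal of this paper is to decide whether the Brunn--Minkowski inequality for the principal frequency survives when the Dirichlet boundary condition is replaced by a Robin one. By a {\it convex domain} we mean a nonempty bounded open convex subset $\Om$ of $\R^n$, $n\ge2$. For $\beta\neq0$, its first Robin eigenvalue is
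\begin{equation}\label{f:rayleigh}
\lambda_\beta(\Om)=\min_{\psi\in H^1(\Om)\setminus\{0\}}\frac{\int_\Om|\nabla\psi|^2+\beta\int_{\partial\Om}\psi^2}{\int_\Om\psi^2}\,.
\end{equation}
It has the sign of $\beta$. The positive minimizer $u$, normalized in $L^2(\Om)$, is called the {\it Robin ground state}. Denoting by $\nu$ the outer unit normal, it solves
$$
\begin{cases}
-\Delta u=\lambda_\beta(\Om)\,u&\text{ in }\Om\\
\partial_\nu u+\beta u=0&\text{ on }\partial\Om\,.
\end{cases}
$$

Brascamp and Lieb \cite{BL76} proved that, for the first Dirichlet eigenvalue $\lambda$, the functional $\lambda^{-1/2}$ is concave under Minkowski addition. Similar results are known for the torsional rigidity \cite{B85} and for several other energies, see \cite{C05}. They come together with a concavity property of the solutions, and each of the two facts has been used to prove the other \cite{C05,BCR26}. Recently, Bucur and Fragal\`a \cite{BF26} took a first step beyond Dirichlet conditions. They obtained concavity results and Brunn--Minkowski inequalities in planar sectors of opening at most $\frac\pi2$, with Neumann conditions on the two straight sides, and they asked what happens if these are replaced by Robin conditions. In their setting the Neumann sides stay on two fixed lines, and the part of the boundary which moves is still of Dirichlet type.

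When the moving boundary carries a Robin condition, concavity is no longer available. Andrews, Clutterbuck and Hauer \cite{ACH} showed that the ground state of most convex polygons is not log-concave for small $\beta>0$. Their obstruction appears at first order in $\beta$, so it also rules out log-convexity for small $\beta<0$. Log-concavity is recovered on sufficiently smooth uniformly convex domains, if $\beta$ exceeds a threshold depending on the domain \cite{CF21,YZ26}. For $\beta<0$, research has concentrated on comparisons with a ball, starting from Bareket's conjecture \cite{Bar77,FK15}. In particular, the ball maximizes $\lambda_\beta$ at fixed perimeter: see \cite{AFK} for planar domains, \cite{BFNT} for convex ones, and \cite{Z26} for the general case. We are not aware of any result, positive or negative, on the Brunn--Minkowski inequality for $\lambda_\beta$.

\smallskip
Given two convex domains $\Om_0,\Om_1$ and $t\in[0,1]$, we set $\Om_t:=(1-t)\Om_0+t\Om_1$. We study the inequality
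\begin{equation}\label{f:BM}
|\lambda_\beta(\Om_t)|\le\max\big\{|\lambda_\beta(\Om_0)|,\,|\lambda_\beta(\Om_1)|\big\}\,.
\end{equation}
For the Dirichlet eigenvalue, this form is equivalent by scaling to the theorem of Brascamp and Lieb. Let $\S$ be the class of planar convex domains with $C^\infty$ boundary of positive curvature. Our main result reads:

\begin{theorem}\label{t:BM}
Let $\beta<0$, and let $\Om_0,\Om_1\subset\R^2$ be convex domains. Then
$$\lambda_\beta(\Om_t)\ge\min\big\{\lambda_\beta(\Om_0),\,\lambda_\beta(\Om_1)\big\}\qquad\forall t\in[0,1]\,.$$
If $\Om_0,\Om_1\in\S$ and $t\in(0,1)$, the inequality is strict unless $\Om_1$ is a translate of $\Om_0$.
\end{theorem}

Equivalently, for all constants $c_1,c_2>0$, the planar convex domains which satisfy the trace inequality
$$\int_{\partial\Om}\psi^2\le c_1\int_\Om|\nabla\psi|^2+c_2\int_\Om\psi^2\qquad\forall\psi\in H^1(\Om)$$
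form a convex class for Minkowski addition. In the limit $\beta\to0$, Theorem \ref{t:BM} reduces to the concavity of the ratio between area and perimeter, for which we refer to \cite{FGM}.

\smallskip
The proof goes through the second variation. The idea of deriving an infinitesimal Brunn--Minkowski inequality from an auxiliary boundary value problem is due to Kolesnikov and Milman \cite{KM18}, who used a Neumann problem to treat weighted volumes. Here the role usually played by the Hessian of $\log u$ is taken by the tensor
$$G=\big(|\lambda_\beta|u^2-|\nabla u|^2\big)I+2\,\nabla u\otimes\nabla u\,.$$
In the plane $G$ is a Hessian matrix, and for $\beta<0$ it is positive definite on every smooth convex domain. We extend a given variation of the boundary by a vector field built from $G^{-1}$ and from the solution to an oblique derivative problem. Such a problem has one compatibility condition, which we meet by varying the ground state in the direction $u/(|\lambda_\beta|u^2-|\nabla u|^2)$. The cost of this variation involves the determinant of the Hessian of $\log u$. This has no sign in general, but a divergence identity shows that its weighted integral has the right one.

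\smallskip
We now give some consequences of Theorem \ref{t:BM}. The first one is its scale invariant form, in which the length $1/|\beta|$ is interpolated along with the domains.

\begin{corollary}\label{c:hom}
Let $\Om_0,\Om_1\subset\R^2$ be convex domains, let $\beta_0,\beta_1<0$, and define $\beta_t$ by $\frac1{\beta_t}=\frac{1-t}{\beta_0}+\frac t{\beta_1}$. Then
$$\frac{\lambda_{\beta_t}(\Om_t)}{\beta_t^2}\ge\min\Big\{\frac{\lambda_{\beta_0}(\Om_0)}{\beta_0^2},\frac{\lambda_{\beta_1}(\Om_1)}{\beta_1^2}\Big\}\,.$$
In particular, if the two numbers on the right coincide,
\begin{equation}\label{f:BL}
|\lambda_{\beta_t}(\Om_t)|^{-\frac12}\ge(1-t)\,|\lambda_{\beta_0}(\Om_0)|^{-\frac12}+t\,|\lambda_{\beta_1}(\Om_1)|^{-\frac12}\,.
\end{equation}
\end{corollary}

Next, recall that $\lambda_\beta$ is not monotone under inclusion (see \cite{GS05,BFK}). We obtain a substitute for this property, and a symmetrization principle.

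\begin{corollary}\label{c:mono}
Let $\beta<0$, and let $\Om\subset\R^2$ be a convex domain. Then:
\begin{itemize}
\item[(i)] $\lambda_\beta(\Om+K)\ge\lambda_\beta(\Om)$ for every nonempty compact convex set $K$;
\item[(ii)] $\lambda_\beta\big(\frac1N\sum_{j=1}^NR_j\Om\big)\ge\lambda_\beta(\Om)$ for all isometries $R_1,\dots,R_N$;
\item[(iii)] the regular $N$-gon maximizes $\lambda_\beta$ among equiangular convex $N$-gons of given perimeter.
\end{itemize}
\end{corollary}

The means in (ii) have the same perimeter as $\Om$. Taking the rotations by multiples of $2\pi/N$ and letting $N\to\infty$, one recovers for convex domains the inequality of \cite{AFK}.

For $\Om\in\S$, let $h_\Om$ be its support function, $\kappa$ its curvature, and $\tau$ its counterclockwise unit tangent. We identify $\partial\Om$ with $\mathbb S^1$ through the angle $\theta$ of the normal. The first variation of $\lambda_\beta$ with respect to $h_\Om$ has density
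$$m_\Om:=\frac{(\partial_\tau u)^2-(\lambda_\beta(\Om)+\beta^2)\,u^2}{\kappa}+\beta u^2\,.$$
Although $m_\Om$ may change sign, an analogue of Minkowski's first inequality holds.

\begin{corollary}\label{c:mink}
Let $\beta<0$, and let $\Om_0,\Om_1\in\S$ not be translates of each other. If $\lambda_\beta(\Om_1)\ge\lambda_\beta(\Om_0)$, then
$$\int_{\mathbb S^1}m_{\Om_0}\,(h_{\Om_1}-h_{\Om_0})\,d\theta>0\,.$$
Consequently, $\Om\in\S$ is determined up to translations by $\lambda_\beta(\Om)$ and $m_\Om$, and $m_\Om$ is constant only if $\Om$ is a disk.
\end{corollary}

\smallskip
Our second result shows that Theorem \ref{t:BM} covers all the cases in which \eqref{f:BM} is true.

\begin{theorem}\label{t:fail}
Assume that either $\beta>0$ and $n\ge2$, or $\beta<0$ and $n\ge3$. Then there exist convex domains $\Om_0,\Om_1\subset\R^n$ and $t\in(0,1)$ for which \eqref{f:BM} is false.
\end{theorem}

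Thus, for $\beta>0$, no strictly decreasing function of $\lambda_\beta$ is concave under Minkowski addition, no matter how large $\beta$ is. In dimension $n\ge3$ the reason is that the ratio between volume and surface area is not concave, as was found in \cite{FGM}. In the plane the reason is different, and lies in the behaviour of the ground state near an acute corner.

\smallskip
Finally, we return to the geometry of \cite{BF26}. For $\alpha\in(0,\pi)$, let $X_\alpha:=\{re^{i\theta}:r>0,\ 0<\theta<\alpha\}$. We denote by $\mathcal K_\alpha$ the class of convex domains $\Om\subset X_\alpha$ bounded by two segments of $\partial X_\alpha$ issuing from the origin $O$ and by an arc $\Gamma$, with interior angles at most $\frac\pi2$ at the endpoints of $\Gamma$. We define $\lambda^N_\beta(\Om)$ by \eqref{f:rayleigh}, with the boundary integral restricted to $\Gamma$. This amounts to a Neumann condition on the segments and a Robin condition on the arc. Since our method does not rely on concavity, obtuse openings are allowed:

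\begin{theorem}\label{t:sector}
Let $\beta<0$, $\alpha\in(0,\pi)$, and $\Om_0,\Om_1\in\mathcal K_\alpha$. Then
$$\lambda^N_\beta(\Om_t)\ge\min\big\{\lambda^N_\beta(\Om_0),\,\lambda^N_\beta(\Om_1)\big\}\qquad\forall t\in[0,1]\,.$$
\end{theorem}

\medskip
{\it Open questions.} The following points are not settled here.
\begin{itemize}
\item[a.] Does \eqref{f:BL} hold without the normalization in Corollary \ref{c:hom}? This would give the concavity of $|\lambda_\beta|^{-1/2}$ for fixed $\beta<0$. As $\lambda_\beta$ is not homogeneous, it does not follow from Theorem \ref{t:BM} by scaling.
\item[b.] Are translates the only equality cases in Theorem \ref{t:BM} also outside $\S$?
\item[c.] For $\beta>0$, does \eqref{f:BM} hold among domains whose curvatures do not exceed a small multiple of $\beta$?
\end{itemize}

\section{Proofs of Theorem \ref{t:BM} and Corollaries \ref{c:hom}, \ref{c:mono}, \ref{c:mink}}\label{s:main}

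We shall use the scaling law $\lambda_\beta(r\Om)=r^{-2}\lambda_{r\beta}(\Om)$, and the continuity of $\lambda_\beta$ with respect to the Hausdorff convergence of convex domains. Let us recall why the latter holds. If $\Om_j\to\Om$, rescaling along the rays from an interior point gives uniformly bi-Lipschitz maps $\Om\to\Om_j$. Their differentials converge to the identity a.e.\ in $\Om$ and a.e.\ on $\partial\Om$. Pulling back the quotient \eqref{f:rayleigh}, and using the compactness of the trace, one gets $\lambda_\beta(\Om_j)\to\lambda_\beta(\Om)$. Moreover, the pulled back ground states converge weakly in $H^1(\Om)$, and hence strongly in $L^2(\partial\Om)$.

\smallskip
Let us fix $\Om\in\S$ and, for the moment, $\beta$ of either sign. We write $\lambda=\lambda_\beta(\Om)$. The ground state $u$ is smooth and positive in $\overline\Om$. With the conventions $(DV)_{ij}=\partial_jV_i$ and $A:B=\sum A_{ij}B_{ij}$, we set
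$$p:=\nabla\log u\,,\qquad H:=Dp\,,\qquad\omega:=-\lambda-|p|^2\,,\qquad C:=\omega I-H\,.$$
The equation for $u$ reads $\tr H=\omega$. Hence $C$ is the cofactor matrix of $H$, and
\begin{equation}\label{f:basic}
CH=(\det H)I\,,\qquad\dv C=0\,,\qquad\nabla\omega=-2Hp\,,\qquad\nabla(u^2\omega)=2u^2Cp\,.
\end{equation}
On $\partial\Om$ a prime denotes the derivative with respect to arc length, so that $\nu'=\kappa\tau$ and $\tau'=-\kappa\nu$. There we set
$$g:=(\log u)'\,,\qquad a:=g^2-\lambda-\beta^2\,.$$
The Robin condition gives $p=-\beta\nu+g\tau$. Differentiating, we get $H\tau=(g'-\beta\kappa)\tau-\kappa g\nu$, and therefore
\begin{equation}\label{f:Cpnu}
Cp\cdot\nu=\kappa|p|^2-\beta g'\qquad\text{ on }\partial\Om\,.
\end{equation}

Keeping $\lambda$ frozen, we define for a convex domain $D$ and $\psi\in H^1(D)$
$$\F(D,\psi):=\int_D\big(|\nabla\psi|^2-\lambda\psi^2\big)+\beta\int_{\partial D}\psi^2\,.$$
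Thus $\lambda_\beta(D)\ge\lambda$ if and only if $\F(D,\cdot)\ge0$. For $\varphi\in C^\infty(\mathbb S^1)$ and $|\e|$ small, let $\Om^\e\in\S$ be the domain with support function $h_\Om+\e\varphi$.

We begin by expanding $\F$ along a family of test functions on $\Om^\e$.

\begin{lemma}\label{l:exp}
Let $z\in C^\infty(\overline\Om)$, and let $V\in C^\infty(\overline\Om;\R^2)$ satisfy $V\cdot\nu=\varphi$ on $\partial\Om$. Set $M:=DV$ in $\Om$ and $\mu:=V'\cdot\nu$ on $\partial\Om$. Then there exist $\psi_\e\in H^1(\Om^\e)$ such that
$$\F(\Om^\e,\psi_\e)=\e L(\varphi)+\e^2Q(V,z)+O(\e^3)\,,$$
where
\begin{align*}
L(\varphi)&:=\int_{\partial\Om}u^2(a+\beta\kappa)\varphi=\int_{\mathbb S^1}m_\Om\,\varphi\,d\theta\,,\\
Q(V,z)&:=\int_\Om u^2\Big(|\nabla z-M^Tp|^2+2z\,H:M+\omega\det M\Big)-\int_{\partial\Om}u^2\Big(2zg\mu+\frac{a\mu^2}{2\kappa}\Big)\,.
\end{align*}
\end{lemma}

\proof
Write $h=h_\Om$. The curve $\partial\Om^\e$ is parametrized by $X(\theta)+\e Y(\theta)$, where $X=h\nu+h_\theta\tau$ and $Y=\varphi\nu+\varphi_\theta\tau$. Here $X_\theta=\tau/\kappa$, and $Y_\theta$ is parallel to $\tau$. Since $\mu=\kappa(\varphi_\theta-V\cdot\tau)$, Taylor's formula gives
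$$(X+\e Y)\big(\theta-\e\mu(\theta)\big)=X+\e V+\e^2W+O(\e^3)\,,\qquad\text{with }\ W\cdot\nu=-\frac{\mu^2}{2\kappa}\,.$$
Extending to $\Om$ the terms of order at least two, we obtain diffeomorphisms $T_\e:\overline\Om\to\overline{\Om^\e}$ with $T_\e={\rm id}+\e V+\e^2W+O(\e^3)$ in $C^1$. We define $\psi_\e$ by $\psi_\e\circ T_\e=u(1+\e z)$.

The map $(T,w)\mapsto\F(T\Om,w\circ T^{-1})$ is smooth near $({\rm id},u)$ in $C^1\times H^1$, and it vanishes at that point. There its derivative in $w$ is zero. By Hadamard's formula, its derivative in $T$ along a field $U$ is
$$\int_{\partial\Om}\big(|\nabla u|^2-\lambda u^2+\beta\,\partial_\nu(u^2)+\beta\kappa u^2\big)\,U\cdot\nu=\int_{\partial\Om}u^2(a+\beta\kappa)\,U\cdot\nu\,.$$
This gives the term of order $\e$. It also shows that the contribution of $W$ to the coefficient of $\e^2$ is
\begin{equation}\label{f:W}
-\int_{\partial\Om}u^2(a+\beta\kappa)\frac{\mu^2}{2\kappa}\,.
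\end{equation}
The rest of this coefficient is computed with ${\rm id}+\e V$ in place of $T_\e$.

Set $d:=V'\cdot\tau$. The length element is $1+\e d+\frac12\e^2\mu^2+O(\e^3)$. Hence the boundary integral in $\F$ contributes
\begin{equation}\label{f:bd}
\beta\int_{\partial\Om}u^2\Big(z^2+2zd+\frac{\mu^2}2\Big)\,.
\end{equation}

For the bulk integral, set $\xi:=zp+\nabla z$, $\eta:=\xi-M^Tp$ and $M^\sharp:=(\tr M)I-M$, so that $MM^\sharp=(\det M)I$. We have
$$(I+\e M)^{-T}(p+\e\xi)=p+\e\eta-\e^2M^T\eta+O(\e^3)\,,$$
and the Jacobian is $1+\e\tr M+\e^2\det M$. So the coefficient of $\e^2$ in the bulk integrand is
$$
\begin{aligned}
e&=u^2\big(|\eta|^2+2\eta\cdot M^\sharp p+|p|^2\det M-\lambda(z^2+2z\tr M+\det M)\big)\\
&=u^2\big(|\eta|^2+2\xi\cdot M^\sharp p+\omega\det M-\lambda z^2-2\lambda z\tr M\big)\,.
\end{aligned}
$$
The columns of $M^\sharp$ are divergence free, and $\tr H=-\lambda-|p|^2$. It follows that
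$$
\begin{aligned}
\dv(2u^2zM^\sharp p)&=2u^2\big(\xi\cdot M^\sharp p-\lambda z\tr M-z\,p\cdot Mp-z\,H:M\big)\,,\\
\dv(u^2z^2p)&=u^2\big(2z\,p\cdot\nabla z+z^2|p|^2-\lambda z^2\big)\,.
\end{aligned}
$$
Since $|\eta|^2=|\nabla z-M^Tp|^2+2z\,p\cdot\nabla z-2z\,p\cdot Mp+z^2|p|^2$, we arrive at
$$e=u^2\big(|\nabla z-M^Tp|^2+2z\,H:M+\omega\det M\big)+\dv\big(u^2z^2p+2u^2zM^\sharp p\big)\,.$$
On $\partial\Om$ we have $p\cdot\nu=-\beta$ and $M^\sharp p\cdot\nu=-\beta d-g\mu$. Thus the divergence term contributes
$$-\int_{\partial\Om}u^2\big(\beta z^2+2\beta zd+2zg\mu\big)\,.$$
Adding \eqref{f:W} and \eqref{f:bd}, we obtain $Q(V,z)$.
\qed

\bigskip
In the remainder of this section we assume $\beta<0$, and we write $\lambda=-k^2$. The next lemma is obtained by the classical $P$-function method, see \cite{Sp81}.

\begin{lemma}\label{l:grad}
It holds $k>|\beta|$ and $\omega>0$ in $\overline\Om$. In particular, $a>0$ on $\partial\Om$.
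\end{lemma}

\proof
The first inequality is known (see \cite{BFK}), and its proof is short. For a unit vector $b$ and $\psi=e^{|\beta|\,b\cdot x}$, the divergence theorem gives
\begin{equation}\label{f:exptest}
\int_\Om\big(|\nabla\psi|^2+\beta^2\psi^2\big)=|\beta|\int_{\partial\Om}\psi^2\,b\cdot\nu<|\beta|\int_{\partial\Om}\psi^2\,.
\end{equation}
Hence $\lambda<-\beta^2$, and $a=g^2+k^2-\beta^2>0$.

From $\dv p=k^2-|p|^2$ we get $\Delta|p|^2+2p\cdot\nabla|p|^2=2|H|^2\ge0$. So $|p|^2$ attains its maximum at some $x_0\in\partial\Om$, and it is enough to check that $\omega(x_0)>0$. As $|p|^2=\beta^2+g^2$ on $\partial\Om$, we have $gg'=0$ at $x_0$. If $g(x_0)=0$, then $\omega(x_0)=k^2-\beta^2>0$. Otherwise $g'(x_0)=0$, and by \eqref{f:Cpnu} we have at $x_0$
$$0\le\tfrac12\partial_\nu|p|^2=\omega\,p\cdot\nu-Cp\cdot\nu=|\beta|\,\omega-\kappa|p|^2\,.$$
Since $\kappa|p|^2>0$, the conclusion follows.
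\qed

\bigskip
The following integral inequality replaces the convexity of $\log u$.

\begin{lemma}\label{l:J}
It holds
$$J:=4\int_\Om\frac{\det H}{u^2\omega^3}-2\int_{\partial\Om}\frac{\kappa g^2}{a\,u^2\omega^2}>0\,.$$
\end{lemma}

\proof
By \eqref{f:basic} we have
$$\dv(Cp)=2\det H\,,\qquad Cp\cdot Hp=|p|^2\det H\,,\qquad|Cp|^2=\omega\,p\cdot Cp-|p|^2\det H\,.$$
Moreover $\nabla\log(u^{-2}\omega^{-2})=-2p+4Hp/\omega$. Therefore
\begin{equation}\label{f:div}
\dv\Big(\frac{Cp}{u^2\omega^2}\Big)=\frac{2\omega\det H-2\omega\,p\cdot Cp+4|p|^2\det H}{u^2\omega^3}=\frac{2\,\big(k^2\det H-|Cp|^2\big)}{u^2\omega^3}\,.
\end{equation}
Integrating and using \eqref{f:Cpnu}, we get
$$4\int_\Om\frac{\det H}{u^2\omega^3}\ge\frac2{k^2}\int_{\partial\Om}\frac{\kappa|p|^2+|\beta|\,g'}{u^2\omega^2}\,.$$
On $\partial\Om$ we have $\omega=k^2-\beta^2-g^2$. So $g'/\omega^2=(\Theta(g))'$, where
$$\Theta(r):=\int_0^r\frac{ds}{(k^2-\beta^2-s^2)^2}\qquad\text{ for }r^2<k^2-\beta^2\,.$$
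Since $(u^{-2})'=-2gu^{-2}$, an integration by parts along $\partial\Om$ yields
$$\int_{\partial\Om}\frac{g'}{u^2\omega^2}=2\int_{\partial\Om}\frac{g\,\Theta(g)}{u^2}\ge0\,.$$
We infer that
$$J\ge2\int_{\partial\Om}\frac{\kappa}{u^2\omega^2}\Big(\frac{|p|^2}{k^2}-\frac{g^2}a\Big)\,.$$
The integrand is positive, because $|p|^2a-k^2g^2=g^4+\beta^2(k^2-\beta^2)>0$.
\qed

\bigskip
We can now construct the test functions.

\begin{proposition}\label{p:key}
Assume that $\varphi\in C^\infty(\mathbb S^1)$ is not of the form $b\cdot\nu$ with $b\in\R^2$. Then there exist $V$ and $z$ as in Lemma \ref{l:exp} such that $Q(V,z)<0$.
\end{proposition}

\proof
\underbar{Step 1.} {\it The choice of $z$.} For $c\in\R$ and any smooth field $V$, set
$$z:=\frac c{u^2\omega}\,,\qquad A:=M+\frac{2z}\omega\,C\,.$$
By \eqref{f:basic} we have $\nabla z=-2zCp/\omega$, so that $\nabla z-M^Tp=-A^Tp$. Since the cofactor matrix of $C$ is $H$, we also have
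$$\omega\det A=\omega\det M+2z\,H:M+\frac{4z^2}\omega\det H\,.$$
On $\partial\Om$, as $a>0$, it holds $-2zg\mu-\frac{a\mu^2}{2\kappa}\le\frac{2\kappa z^2g^2}a$. Hence
\begin{equation}\label{f:Qle}
Q(V,z)\le\int_\Om u^2\big(|A^Tp|^2+\omega\det A\big)-c^2J\,.
\end{equation}

\underbar{Step 2.} {\it A pointwise inequality.} Let
$$G:=u^2\,(\omega I+2\,p\otimes p)\,.$$
At a given point, choose orthonormal coordinates with $p=|p|e_1$. Then $G$ is diagonal, with entries $u^2(k^2+|p|^2)$ and $u^2\omega$, so it is positive definite by Lemma \ref{l:grad}. Suppose that
\begin{equation}\label{f:sys}
GA\ \text{ is symmetric and trace free.}
\end{equation}
Setting $\rho:=(k^2+|p|^2)/\omega$, this means that $A_{22}=-\rho A_{11}$ and $A_{21}=\rho A_{12}$. Then
$$|A^Tp|^2+\omega\det A=(|p|^2-\omega\rho)(A_{11}^2+A_{12}^2)=-k^2(A_{11}^2+A_{12}^2)\,,$$
which is negative unless $A=0$. By \eqref{f:Qle} and Lemma \ref{l:J}, if \eqref{f:sys} holds throughout $\Om$, then
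\begin{equation}\label{f:alt}
Q(V,z)<0\,,\qquad\text{unless $c=0$ and $V$ is constant.}
\end{equation}

\underbar{Step 3.} {\it Reduction to a scalar equation.} The cofactor matrix of $G$ is the stress tensor $(k^2u^2+|\nabla u|^2)I-2\nabla u\otimes\nabla u$, which is divergence free because $\Delta u=k^2u$. In the plane, this means that $\partial_lG_{ij}$ is symmetric in all three indices. Consequently
$$GM=D(GV)-(V\cdot\nabla)G\,.$$
Moreover, using $C+H=\omega I$ and $\nabla\omega=-2Hp$, we find
$$\frac{2z}\omega\,GC+2c\,D\Big(\frac p\omega\Big)=\frac{2c}{\omega^2}\big(\omega C+2p\otimes Cp+\omega H+2p\otimes Hp\big)=2zG\,.$$
We look for $V$ in the form
\begin{equation}\label{f:V}
V=G^{-1}\Big(\nabla f+\frac{2c}\omega\,p\Big)\,,
\end{equation}
with $f$ a scalar function. The two identities above give
$$GA=\nabla^2f-(V\cdot\nabla)G+2zG\,,$$
which is symmetric. Since $\tr G=2k^2u^2$, its trace equals $\Delta f-4k^2u^2(p\cdot V-z)$. On the other hand, from \eqref{f:V} and $Gp=u^2(k^2+|p|^2)p$ we get
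$$u^2(k^2+|p|^2)(p\cdot V-z)=p\cdot\nabla f-c\,.$$
Thus \eqref{f:sys} and the condition $V\cdot\nu=\varphi$ hold, provided the pair $(f,c)$ solves
\begin{equation}\label{f:oblique}
\begin{cases}
\displaystyle-\Delta f+\frac{4k^2}{k^2+|p|^2}\,(p\cdot\nabla f-c)=0&\text{ in }\Om\\ \noalign{\smallskip}
\displaystyle G^{-1}\nu\cdot\Big(\nabla f+\frac{2c}\omega\,p\Big)=\varphi&\text{ on }\partial\Om\,.
\end{cases}
\end{equation}

\underbar{Step 4.} {\it Solvability.} Dividing by $G^{-1}\nu\cdot\nu>0$, the boundary operator acting on $f$ takes the form $\partial_\nu f+\gamma f'$, with $\gamma$ smooth. The associated bilinear form is
$$(f,\psi)\mapsto\int_\Om\Big(\nabla f\cdot\nabla\psi+\frac{4k^2\,p\cdot\nabla f}{k^2+|p|^2}\,\psi\Big)+\int_{\partial\Om}\gamma f'\psi\,.$$
It is bounded on $H^1(\Om)$, the last term being a pairing between $H^{-1/2}$ and $H^{1/2}$. It satisfies G{\aa}rding's inequality, since $\int_{\partial\Om}\gamma f'f=-\frac12\int_{\partial\Om}\gamma'f^2$. So it defines a Fredholm operator of index $0$. Taking into account the additional unknown $c$, the left hand side of \eqref{f:oblique} defines a Fredholm operator of index $1$ from $H^1(\Om)\times\R$ to $H^1(\Om)^*$. By elliptic regularity, weak solutions to \eqref{f:oblique} are smooth in $\overline\Om$.

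Let $(f,c)$ belong to the kernel, and let $V,z$ be the corresponding fields. We apply Lemma \ref{l:exp} with zero boundary variation. Then $\Om^\e=\Om$ and $\F(\Om,\psi_\e)\ge0$, so $Q(V,z)\ge0$. By \eqref{f:alt}, $c=0$ and $V$ is constant. As $V\cdot\nu=0$ on $\partial\Om$, we get $V=0$, and so $f$ is constant.

Hence the kernel has dimension one, and the operator is onto. In particular \eqref{f:oblique} has a solution for the given $\varphi$. The corresponding field $V$ is not constant, by the assumption on $\varphi$. The conclusion follows from \eqref{f:alt}.
\qed

\bigskip
{\bf Proof of Theorem \ref{t:BM}.} Let first $\Om_0,\Om_1\in\S$ not be translates of each other. Then $\Om_t\in\S$ for every $t\in[0,1]$, and $\varphi:=h_{\Om_1}-h_{\Om_0}$ satisfies the assumption of Proposition \ref{p:key}.

If the strict inequality fails for some $t\in(0,1)$, the continuous function $t\mapsto\lambda_\beta(\Om_t)$ attains its minimum over $[0,1]$ at some $t_0\in(0,1)$. Take $\Om=\Om_{t_0}$, so that $\Om^\e=\Om_{t_0+\e}$. Then $\F(\Om^\e,\cdot)\ge0$ for all small $\e$ of either sign. By Lemma \ref{l:exp}, this forces $L(\varphi)=0$ and $Q(V,z)\ge0$ for all admissible $V$ and $z$, against Proposition \ref{p:key}.

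For translates there is nothing to prove. The inequality for arbitrary convex domains follows by continuity, since $\S$ is dense.
\qed

\bigskip
{\bf Proof of Corollary \ref{c:hom}.} By scaling, $\lambda_\beta(\Om)=\beta^2\lambda_{-1}(|\beta|\Om)$ for $\beta<0$. Setting $s:=t\beta_t/\beta_1\in[0,1]$, we have
$$|\beta_t|\,\Om_t=(1-s)\,|\beta_0|\Om_0+s\,|\beta_1|\Om_1\,.$$
So the first claim is Theorem \ref{t:BM} with parameter $-1$. If $\lambda_{\beta_i}(\Om_i)=-\sigma^2\beta_i^2$ for $i=0,1$, with $\sigma>0$, it gives $|\lambda_{\beta_t}(\Om_t)|^{-1/2}\ge(\sigma|\beta_t|)^{-1}$. This is \eqref{f:BL}.
\qed

\bigskip
{\bf Proof of Corollary \ref{c:mono}.} (i) By continuity we may assume that $K$ is the closure of a domain $D\in\S$. By \cite{LZ04}, on a bounded $C^1$ domain it holds $\lambda_b(D)/b^2\to-1$ as $b\to-\infty$. Hence $\lambda_\beta(D/t)\to-\beta^2$ as $t\to0^+$. On the other hand, $\lambda_\beta(\Om/(1-t))\to\lambda_\beta(\Om)$, and $\lambda_\beta(\Om)<-\beta^2$ by \eqref{f:exptest}. Therefore, for small $t>0$, Theorem \ref{t:BM} gives
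$$\lambda_\beta(\Om+K)=\lambda_\beta\Big((1-t)\frac\Om{1-t}+t\,\frac Dt\Big)\ge\lambda_\beta\Big(\frac\Om{1-t}\Big)\,.$$
It remains to let $t\to0^+$.

(ii) This follows from Theorem \ref{t:BM} by induction on $N$.

(iii) Apply (ii) to an equiangular $N$-gon, with the rotations by multiples of $2\pi/N$. The mean has the same normals and the same perimeter. It is invariant under these rotations, hence regular.
\qed

\bigskip
{\bf Proof of Corollary \ref{c:mink}.} Take $\Om=\Om_0$ and $\varphi=h_{\Om_1}-h_{\Om_0}$. By Theorem \ref{t:BM}, we have $\F(\Om^\e,\cdot)\ge0$ for $\e\in[0,1]$. Choosing $V$ and $z$ by Proposition \ref{p:key}, we get $\e L(\varphi)+\e^2Q(V,z)+O(\e^3)\ge0$ as $\e\to0^+$, with $Q(V,z)<0$. Hence $L(\varphi)>0$, which is the required inequality.

Suppose that two domains which are not translates have the same eigenvalue and the same density. Then the inequality holds also with their roles exchanged, and adding the two gives a contradiction.

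Finally, let $m_{\Om_0}$ be constant, and let $\Om_1$ be a disk with the same perimeter. By Corollary \ref{c:mono} (ii) and continuity, $\lambda_\beta(\Om_1)\ge\lambda_\beta(\Om_0)$. Since $\int_{\mathbb S^1}(h_{\Om_1}-h_{\Om_0})\,d\theta=0$, the two domains must be translates.
\qed

\section{Proof of Theorem \ref{t:fail}}

\subsection{The case $n=2$ and $\beta>0$}

By scaling we may take $\beta=1$. We use the notation of Section \ref{s:main}.

\medskip
\underbar{Claim I.}: {\it There exists $\Om\in\S$ such that $a>0$ at some point of $\partial\Om$.}

\smallskip
We start from an equilateral triangle, whose Robin eigenfunctions are explicit \cite{McC}. Let $\nu_1=e_1,\nu_2,\nu_3$ be unit vectors with sum zero, and let
$$T:=\{x:\ x\cdot\nu_i<r\ \text{ for }i=1,2,3\}\,,\qquad\text{ where }\ \tfrac32r=\tfrac\pi4+\arctan2\,.$$
Setting $\delta:=\frac\pi4-r$, consider
$$w(x):=\sum_{i=1}^3\cos(x\cdot\nu_i+\delta)=\cos(x_1+\delta)+2\cos\Big(\frac{x_1}2-\delta\Big)\cos\Big(\frac{\sqrt3}2x_2\Big)\,.$$
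Clearly $-\Delta w=w$. On the side $\{x_1=r\}$ we have $x_1+\delta=\frac\pi4$ and $\frac{x_1}2-\delta=\arctan2$, whence $\partial_1w+w=0$. By symmetry, the Robin condition holds on all of $\partial T$.

On the same side,
$$w=\frac1{\sqrt2}+\frac2{\sqrt5}\cos\Big(\frac{\sqrt3}2x_2\Big)\,,\qquad\frac{\sqrt3}2|x_2|\le\frac32r<\pi\,.$$
Since $\cos(\frac32r)=-1/\sqrt{10}$, we get $w\ge3/(5\sqrt2)$ on $\partial T$, with equality at the vertices. In $T$ we have $-\frac\pi4<\frac{x_1}2-\delta<\arctan2$, so $w$ is decreasing in $|x_2|$. Thus $w>0$ in $\overline T$, so that $w$ is a multiple of the ground state and $\lambda_\beta(T)=1$. At an endpoint of a side, $\sin(\frac32r)=3/\sqrt{10}$ gives $|w'|=\sqrt3\,w$.

Now let $\Om_j\in\S$ converge to $T$. If the claim is false, their ground states satisfy
$$|u_j'|\le\sqrt{\lambda_\beta(\Om_j)+1}\;u_j\qquad\text{ on }\partial\Om_j\,.$$
Pull these inequalities back to $\partial T$, as at the beginning of Section \ref{s:main}. The traces converge in $L^2(\partial T)$, and their derivatives converge weakly. In the limit we find $|w'|\le\sqrt2\,w$ a.e.\ on $\partial T$, which is false near the vertices. The claim is proved.

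\medskip
Let $\Om$ be given by Claim I, and let $\zeta\not\equiv0$ be a smooth function supported in a proper open arc of $\partial\Om$ where $a>0$. Denoting by $s$ the arc length, set $\varphi_j:=\zeta\cos(js+\delta_j)$. Since $L$ is linear, we can choose $\delta_j$ so that $L(\varphi_j)=0$.

Let $\chi\in C^\infty_c(\R)$ satisfy $\chi(0)=1$. For large $j$, in the coordinates given by $s$ and by the distance $y$ from $\partial\Om$, define $V_j:=\chi(jy)\,\varphi_j(s)\,\nu(s)$. Then $\int_\Om|DV_j|^2=O(j)$ and $\mu=\varphi_j'$. So there are constants $c_1,c_2>0$ such that
$$Q(V_j,0)\le c_1\,j-\int_{\partial\Om}\frac{u^2a}{2\kappa}(\varphi_j')^2\le c_1\,j-c_2\,j^2<0\qquad\text{ for large }j\,.$$
Fix such a $j$. By Lemma \ref{l:exp}, for small $\e>0$ both $\lambda_\beta(\Om^\e)$ and $\lambda_\beta(\Om^{-\e})$ are strictly smaller than $\lambda_\beta(\Om)$. As $\Om=\frac12\Om^\e+\frac12\Om^{-\e}$, inequality \eqref{f:BM} fails.
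\qed

\subsection{The case $n\ge3$}

For a convex domain $D$, let $R(D):=|D|/\mathcal H^{n-1}(\partial D)$. The derivative of $b\mapsto\lambda_b(D)$ at $b=0$ equals $1/R(D)$, see \cite{BFK}. By scaling,
$$\e\,|\lambda_\beta(\e D)|\to\frac{|\beta|}{R(D)}\qquad\text{ as }\e\to0^+\,.$$
So it is enough to find $D_0,D_1$ with $R(D_0)=R(D_1)=1$, and a convex combination of them for which $R<1$. Their existence follows from \cite{FGM}, but we give a simple example.

For $s\in[0,1)$, let $K_s:=\{x\in(0,1)^n:\ x_1+\dots+x_n>s\}$. Comparing vertices, one sees that $K_0+K_s=2K_{s/2}$. Moreover,
$$F(s):=R(K_s)=\frac{1-s^n/n!}{2n-(n-\sqrt n)\,s^{n-1}/(n-1)!}=\frac1{2n}+c_n\,s^{n-1}+O(s^n)\,,$$
with $c_n>0$. Since $n\ge3$, we can fix a small $s>0$ such that $2F(s/2)<F(0)+F(s)$. Set $D_0:=K_0/F(0)$ and $D_1:=K_s/F(s)$. The domain $(K_0+K_s)/(F(0)+F(s))$ is a convex combination of $D_0$ and $D_1$, and its ratio $R$ equals $2F(s/2)/(F(0)+F(s))<1$.
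\qed

\section{Proof of Theorem \ref{t:sector}}

We reduce to smooth sectors, we double them, and we check that the vertex does not affect the arguments of Section \ref{s:main}.

\medskip
\underbar{Step 1.} {\it Reduction to smooth sectors.} Let $\Om\in\mathcal K_\alpha$, and let $h$ be the restriction of its support function to $[0,\alpha]$. By the assumption on the angles, the outer normals to $\Gamma$ have angles in $[0,\alpha]$, and the endpoints of $\Gamma$ are $h(0)$ and $h(\alpha)e^{i\alpha}$. The whole support function is therefore a linear function of $h$. So Minkowski combinations in $\mathcal K_\alpha$ correspond to convex combinations of the functions $h$.

We have $h>0$ and $h_\theta(0^+)\ge0\ge h_\theta(\alpha^-)$. Hence the even $2\alpha$-periodic extension of $h$ satisfies $h+h_{\theta\theta}\ge0$ in the sense of distributions. Convolving with an even mollifier and adding a small constant, we approximate it by smooth, even, $2\alpha$-periodic functions with $h+h_{\theta\theta}>0$. These define sectors in $\mathcal K_\alpha$ converging to $\Om$. The functional $\lambda^N_\beta$ is continuous, as one sees by rescaling along the rays from $O$. Thus we may assume that $\Om_0\neq\Om_1$ are sectors of this smooth kind, and then so is each $\Om_t$.

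\medskip
\underbar{Step 2.} {\it The double.} Let $\Om$ be such a sector. Glueing two copies of $\Om$ along the straight sides, we get a flat surface $\Sigma$ with a conical point at $O$. Its boundary is a smooth closed curve of positive curvature. All the functions and vector fields below are invariant under the reflection of $\Sigma$. The ground state extends to a positive solution of the Robin problem on $\Sigma$, which is smooth up to the boundary away from $O$.

Fix $q>2$ with $2-\frac2q<\frac\pi\alpha$. We use the following fact \cite[Section 4.4]{Gr}. If $f\in H^1$ satisfies homogeneous Neumann conditions on the sides of a corner of opening $\alpha$, and $\Delta f\in L^r$ with $2\le r\le q$, then $f\in W^{2,r}$ near the vertex. For $r=q$ the gradient of $f$ is then continuous, and it vanishes at the vertex because of the two boundary conditions. In particular, $p$, $\omega$ and $G$ belong to $W^{1,q}(\Om)$, and $p(O)=0$.

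\medskip
\underbar{Step 3.} {\it The lemmas on $\Sigma$.} The pointwise identities of Section \ref{s:main} are local, so they hold on $\Sigma\setminus\{O\}$.

\smallskip
-- Lemma \ref{l:exp} holds, with the same proof, if $V$ and $z$ are smooth away from $O$, $V$ vanishes near $O$, and $z\in W^{1,q}$. Indeed $T_\e$ can be taken equal to the identity near $O$, and the fields to which the divergence theorem is applied are in $W^{1,q}$.

\smallskip
-- In Lemma \ref{l:grad}, we use \eqref{f:exptest} on $\Om$ with $b\in X_\alpha$. Then $b\cdot\nu\le0$ on the straight sides, so that $\lambda^N_\beta(\Om)<-\beta^2$. The function $|p|^2$ vanishes at $O$ and is positive on $\partial\Sigma$. By the strong maximum principle, its maximum is attained on $\partial\Sigma$. The rest of the proof is unchanged.

\smallskip
-- In Lemma \ref{l:J}, the right hand side of \eqref{f:div} is integrable. The field $Cp/(u^2\omega^2)$ belongs to $L^2$, so its flux through the circles around $O$ tends to zero along a sequence of radii tending to zero. Hence $J>0$.

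\smallskip
-- In Proposition \ref{p:key}, we solve \eqref{f:oblique} in the space of reflection invariant functions in $H^1(\Sigma)$, where the Fredholm argument applies as before. Weak solutions are smooth away from $O$. By the regularity result above, used first with $r=2$ and then with $r=q$, they belong to $W^{2,q}(\Om)$ and satisfy $\nabla f(O)=0$. Thus the field $V$ in \eqref{f:V} is in $W^{1,q}$, and $V(O)=0$. Let $\chi_r$ be a radial cutoff which vanishes in $B_r(O)$, equals $1$ outside $B_{2r}(O)$, and satisfies $|\nabla\chi_r|\le2/r$. Then $\chi_rV\to V$ in $H^1$ as $r\to0$, whence
$$Q(\chi_rV,z)\to Q(V,z)\,.$$
For an element of the kernel, Lemma \ref{l:exp} gives $Q(\chi_rV,z)\ge0$, and so $Q(V,z)\ge0$. The exceptional case in \eqref{f:alt} now reads $c=0$ and $DV=0$, which forces $V=0$ since $V(O)=0$. So the kernel consists again of the constants, and \eqref{f:oblique} is solvable. If $\varphi\not\equiv0$, the solution satisfies $Q(V,z)<0$. Hence $Q(\chi_rV,z)<0$ for small $r$.

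\medskip
We conclude as in the proof of Theorem \ref{t:BM}, taking $\varphi=h_{\Om_1}-h_{\Om_0}$ and the pair $(\chi_rV,z)$. The function $t\mapsto\lambda^N_\beta(\Om_t)$ cannot attain its minimum over $[0,1]$ at an interior point.
\qed

\begin{thebibliography}{99}

\bibitem{ACH}
B. Andrews, J. Clutterbuck, and D. Hauer, \emph{Non-concavity of the Robin ground state}, Camb. J. Math. \textbf{8} (2020), no.~2, 243--310.

\bibitem{AFK}
P.R.S. Antunes, P. Freitas, and D. Krej\v{c}i\v{r}\'{\i}k, \emph{Bounds and extremal domains for Robin eigenvalues with negative boundary parameter}, Adv. Calc. Var. \textbf{10} (2017), 357--379.

\bibitem{Bar77}
M. Bareket, \emph{On an isoperimetric inequality for the first eigenvalue of a boundary value problem}, SIAM J. Math. Anal. \textbf{8} (1977), no.~2.

\bibitem{B85}
C. Borell, \emph{Greenian potentials and concavity}, Math. Ann. \textbf{272} (1985), no.~1, 155--160.

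\bibitem{BL76}
H.J. Brascamp and E.H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Functional Analysis \textbf{22} (1976), no.~4, 366--389.

\bibitem{BCR26}
P. Bryan, J. Clutterbuck, and C. Rankin, \emph{Convexity inequalities for eigenvalues and log-concavity of eigenfunctions}, preprint, arXiv:2605.01334 (2026).

\bibitem{BFNT}
D. Bucur, V. Ferone, C. Nitsch, and C. Trombetti, \emph{A sharp estimate for the first Robin--Laplacian eigenvalue with negative boundary parameter}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. \textbf{30} (2019), 665--676.

\bibitem{BF26}
D. Bucur and I. Fragal\`a, \emph{Concavity and hot spots in elliptic problems under mixed boundary conditions}, preprint, arXiv:2606.13029 (2026).

\bibitem{BFK}
D. Bucur, P. Freitas, and J. Kennedy, \emph{The Robin problem}, Shape optimization and spectral theory (A. Henrot, ed.), De Gruyter Open, Warsaw, 2017, pp.~78--119.

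\bibitem{C05}
A. Colesanti, \emph{Brunn--Minkowski inequalities for variational functionals and related problems}, Adv. Math. \textbf{194} (2005), no.~1, 105--140.

\bibitem{CF21}
G. Crasta and I. Fragal\`a, \emph{Concavity properties of solutions to Robin problems}, Camb. J. Math. \textbf{9} (2021), no.~1, 177--212.

\bibitem{FGM}
M. Fradelizi, A. Giannopoulos, and M. Meyer, \emph{Some inequalities about mixed volumes}, Israel J. Math. \textbf{135} (2003), 157--179.

\bibitem{FK15}
P. Freitas and D. Krej\v{c}i\v{r}\'{\i}k, \emph{The first Robin eigenvalue with negative boundary parameter}, Adv. Math. \textbf{280} (2015), 322--339.

\bibitem{GS05}
T. Giorgi and R.G. Smits, \emph{Monotonicity results for the principal eigenvalue of the generalized Robin problem}, Illinois J. Math. \textbf{49} (2005), 1133--1143.

\bibitem{Gr}
P. Grisvard, Elliptic problems in nonsmooth domains, Pitman, Boston, 1985.

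\bibitem{KM18}
A.V. Kolesnikov and E. Milman, \emph{Poincar\'e and Brunn--Minkowski inequalities on the boundary of weighted Riemannian manifolds}, Amer. J. Math. \textbf{140} (2018), 1147--1185.

\bibitem{LZ04}
Y. Lou and M. Zhu, \emph{A singularly perturbed linear eigenvalue problem in $C^1$ domains}, Pacific J. Math. \textbf{214} (2004), 323--334.

\bibitem{McC}
B.J. McCartin, \emph{Eigenstructure of the equilateral triangle. Part III. The Robin problem}, Int. J. Math. Math. Sci. (2004), 807--825.

\bibitem{Sp81}
R.P. Sperb, Maximum principles and their applications, Academic Press, New York, 1981.

\bibitem{YZ26}
D. Ye and D. Zhang, \emph{Concavity properties of Robin solutions on $C^{3,1}$ uniformly convex domains}, preprint, arXiv:2609.06223 (2026).

\bibitem{Z26}
L. Zhao, \emph{An isoperimetric inequality for the first Robin eigenvalue with a negative boundary parameter}, preprint, arXiv:2612.01460 (2026).

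\end{thebibliography}
\end{document}
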